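# A short proof of the non-equilibrium fluctuation theorem for the symmetric exclusion process with slow boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves, Jara, Menezes and Neumann determined the non-equilibrium density fluctuations of the symmetric simple exclusion process with reservoirs of strength $n^{-\theta}$. We give a short, self-contained proof. It uses no correlation estimate, entropy, spectral gap or replacement lemma, and it does not assume the hydrodynamic limit. The estimates come from the energy identity for the discrete heat equation. The noise is identified by applying Dynkin's formula to one quadratic observable. The same argument covers every $\theta\in\mathbb R$ and every measurable initial profile.

## 1. Introduction

### 1.1 The theorem

Fix $\alpha,\beta\in[0,1]$, $\theta\in\mathbb R$ and $T>0$. Put
$$c_0(z)=\alpha+(1-2\alpha)z,\qquad c_1(z)=\beta+(1-2\beta)z,\qquad \chi(z)=z(1-z).$$
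Let $\eta_t$ be the Markov chain on $\{0,1\}^{\{1,\dots,n-1\}}$ with initial law $\mu_n$ and the following moves. Neighbouring occupation variables are exchanged at rate $n^2$. The variable $\eta(1)$ flips at rate $n^{2-\theta}c_0(\eta(1))$, and $\eta(n-1)$ flips at rate $n^{2-\theta}c_1(\eta(n-1))$. This is the model of [GJMN] on the diffusive time scale. Its fluctuation field is
$$\mathcal Y^n_t(f)=\frac1{\sqrt n}\sum_x f(x/n)\big(\eta_t(x)-\rho^n_t(x)\big),\qquad \rho^n_t=\mathbb E\,\eta_t .$$

Consider the boundary conditions
$$\begin{cases}f(0)=f(1)=0&\text{if }\theta<1,\\ f'(0)=f(0),\ \ f'(1)=-f(1)&\text{if }\theta=1,\\ f'(0)=f'(1)=0&\text{if }\theta>1.\end{cases}$$
Let $\Delta$ be the Laplacian on $L^2[0,1]$ with these conditions, and let $T_t=e^{t\Delta}$. Let $\mathcal S$ be the space of $f\in C^\infty[0,1]$ such that $f,f'',f^{(4)},\dots$ all satisfy them. As a closed subspace of $C^\infty[0,1]$, it is a nuclear Fréchet space.

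The operator $\Delta$ has an orthonormal eigenbasis of sinusoids, and elements of $\mathcal S$ have rapidly decaying coefficients in this basis. Hence $\mathcal S$ is dense in $L^2$ and preserved by $T_t$. For $f\in\mathcal S$, the function $T_tf(u)$ is smooth on $[0,\infty)\times[0,1]$.

We make two assumptions.

**(H1)** There is a measurable $\rho_0:[0,1]\to[0,1]$ such that $\frac1n\sum_x f(x/n)\rho_0^n(x)\to\int_0^1 f\rho_0$ for every continuous $f$.

**(H2)** There is $K\ge\frac12$ such that $\operatorname{Var}_{\mu_n}\big(\sum_x g(x)\eta(x)\big)\le K\sum_x g(x)^2$ for all $n$ and all $g\in\mathbb R^{n-1}$.

Let $m=\beta-\alpha$, $(\beta-\alpha)/3$ or $0$ according as $\theta<1$, $\theta=1$ or $\theta>1$. Set
$$\bar\rho(u)=\tfrac{\alpha+\beta}2+m\big(u-\tfrac12\big),\qquad \rho_t=\bar\rho+T_t(\rho_0-\bar\rho).$$
This is the solution of the hydrodynamic equation $\partial_t\rho=\partial_u^2\rho$ with the boundary conditions of [BMNS, GJMN]. It is smooth for $t>0$ and continuous in $L^2$ at $t=0$. Finally, define
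$$Q_r(f,g)=\int_0^1 2\chi(\rho_r)f'g'\,du+\mathbf 1_{\{\theta=1\}}\sum_{j=0,1}c_j(\rho_r(j))f(j)g(j),$$
$$v_{s,t}(f)=\int_s^tQ_r(T_{t-r}f,T_{t-r}f)\,dr .$$

**Theorem.** *Assume (H1) and (H2).*

*(a) The sequence $(\mathcal Y^n)$ is tight in $D([0,T],\mathcal S')$.*

*(b) Every limit point $\mathcal Y$ has continuous paths and satisfies $\mathbb E\,\mathcal Y_t(f)^2\le K\int_0^1f^2$. For $0\le s\le t\le T$ and $f\in\mathcal S$,*
$$\mathcal Y_t(f)=\mathcal Y_s(T_{t-s}f)+\mathcal W_{s,t}(f),$$
*where $\mathcal W_{s,t}(f)$ is centred Gaussian with variance $v_{s,t}(f)$ and independent of $(\mathcal Y_r)_{r\le s}$. In particular, $\mathbb E[\mathcal Y_0(g)\mathcal W_{0,t}(f)]=0$ for all $f,g\in\mathcal S$.*

*(c) If $\mathcal Y_0^n$ converges in law, then $\mathcal Y^n$ converges in law to the generalized Ornstein–Uhlenbeck process with the transitions in (b). If $\mathcal Y_0$ is centred Gaussian with covariance $\sigma$, then $\mathcal Y$ is centred Gaussian and, for $s\le t$,*
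$$\mathbb E[\mathcal Y_t(f)\mathcal Y_s(g)]=\sigma(T_tf,T_sg)+\int_0^sQ_r(T_{t-r}f,T_{s-r}g)\,dr .$$

This contains the main result of [GJMN], Theorem 2.3, and its consequence, Theorem 2.4. (Numbering refers to the arXiv version.) That paper assumes $\theta\ge0$, $\rho_0\in C^6$,
$$|\rho^n_0(x)-\rho_0(x/n)|\le C/n,\qquad |\operatorname{Cov}_{\mu_n}(\eta(x),\eta(y))|\le C/n\quad(x\ne y),$$
and a sharper covariance bound at the boundary. The first displayed bound gives (H1). The second gives (H2), because the variance in (H2) is then at most $\frac14\sum g^2+\frac Cn(\sum|g|)^2\le(\frac14+C)\sum g^2$.

For a product measure with a continuous profile, Lindeberg's theorem gives $\sigma(f,g)=\int\chi(\rho_0)fg$. This recovers Corollary 2.5 of [GJMN].

The boundary term of $Q_r$ at $\theta=1$ is not displayed in Theorem 2.3 of [GJMN], whose proof treats $\theta\neq1$. It is part of the correct statement at $\theta=1$; see [FGN].

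### 1.2 Earlier proofs

The theorem was proved for $\theta=0$ in [LMO], for $\theta=1$ in [FGN], and for the remaining $\theta\ge0$ in [GJMN]. It was extended to partial exclusion and all real $\theta$ in [FGJS], and to two species at $\theta=1$ in [CL]. These proofs rest on pointwise bounds for the two-point correlation function. In [GJMN] the bounds require couplings and occupation-time estimates for one- and two-dimensional random walks, together with a gradient bound for $\rho^n_t$.

The simplest earlier approach I know is that of Da Cunha [DC], who treats a more general model with two conserved quantities. He replaces the correlation bounds by a variance bound that is assumed at time $0$ and propagated by the dynamics. His identification of the limit still needs a local-equilibrium replacement lemma, uniform up to the boundary. That lemma rests on a spectral gap estimate and the equivalence of ensembles from [DCS]. He obtains the hydrodynamic limit by reference to the method of [BMNS], and concludes through uniqueness for a martingale problem.

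### 1.3 What is new

The contribution is the proof. We keep the idea of propagating a variance bound (Lemma 1), for which credit goes to [DC], and remove the other ingredients just listed.

1. **No local-equilibrium theory is needed.** The limit of the quadratic variation is deduced from the law of large numbers by one application of Dynkin's formula (Lemma 5). This is the main simplification, and I have not found it in the literature.
2. **One energy identity gives all the estimates.** It yields the variance bound, the disappearance of the boundary terms, the hydrodynamic limit and tightness. Each takes a few lines and covers all $\theta$ at once (Lemmas 1–4).
3. **The transition law is computed directly** (Lemma 6). No martingale convergence theorem or uniqueness theorem is quoted.

Testing the field against the discrete semigroup is a known device; see [N, RSS, DPS]. Lemma 5 is modelled on Tanaka's formula. Quadratic observables are also used to reach nearest-neighbour products in the study of equilibrium quadratic fluctuations [GJ].

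Besides Dynkin's formula, we quote only the three standard tightness criteria that [GJMN] also uses.

* **Kolmogorov–Chentsov** [K]. Continuous processes with $X^n_0=0$ and $\mathbb E(X^n_t-X^n_s)^2\le C|t-s|^\gamma$ for some $\gamma>1$ are tight in $C[0,T]$.
* **Aldous** [A], in a special case. Square-integrable martingales with $M^n_0=0$ and predictable brackets satisfying $\langle M^n\rangle_t-\langle M^n\rangle_s\le C(t-s)$ are tight in $D[0,T]$.
* **Mitoma** [M]. If $(\mathcal Y^n(f))$ is tight in $D[0,T]$ for every $f\in\mathcal S$, then $(\mathcal Y^n)$ is tight and relatively sequentially compact in law in $D([0,T],\mathcal S')$. If its finite-dimensional distributions also converge, then it converges in law.

## 2. Three identities

**Relabelling the sites.** Let $n\ge3$, $\varepsilon=1/(n-2)$ and $\kappa=n^{1-\theta}$. From now on, site $x$ is called $u=(x-1)\varepsilon$. The lattice becomes $\Lambda=\{0,\varepsilon,\dots,1\}$, and the reservoirs act exactly at $0$ and $1$. Functions on $[0,1]$ are identified with their restrictions to $\Lambda$. For $g,h:\Lambda\to\mathbb R$, put
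$$\langle g,h\rangle=\frac1n\sum_{u\in\Lambda}g(u)h(u),\qquad\|g\|^2=\langle g,g\rangle,\qquad Y_t(g)=\sqrt n\,\langle\eta_t-\rho^n_t,g\rangle .$$
Since $|u-x/n|\le1/n$, we have $|Y_t(f)-\mathcal Y^n_t(f)|\le\|f'\|_\infty/\sqrt n$ for all $t$. It therefore suffices to study $Y$. Constants $C$ may depend on $K$, the time horizon and the test function, but never on $n$.

Define the symmetric matrix $A$ by
$$Ag(u)=n^2\sum_{v\in\Lambda,\ |v-u|=\varepsilon}\big(g(v)-g(u)\big)-n\kappa\,\mathbf 1_{\{u\in\{0,1\}\}}\,g(u).$$
Its Dirichlet form is
$$\mathcal E(g)=-\langle g,Ag\rangle=n\sum_{u<1}\big(g(u+\varepsilon)-g(u)\big)^2+\kappa\,g(0)^2+\kappa\,g(1)^2 .$$
The semigroup $P_t=e^{tA}$ is sub-Markov, so $\|P_tg\|_\infty\le\|g\|_\infty$.

The generator $L$ of the particle system acts on the coordinates by
$$L\eta=A\eta+n\kappa\big(\alpha\mathbf 1_{\{0\}}+\beta\mathbf 1_{\{1\}}\big)=A(\eta-\bar\rho^n),\qquad \bar\rho^n(u)=\alpha+(\beta-\alpha)\frac{(n-2)u+n^\theta}{n-2+2n^\theta}.$$
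Hence $\rho^n_t=\bar\rho^n+P_t(\rho^n_0-\bar\rho^n)$. Note that $\bar\rho^n\to\bar\rho$ uniformly.

**Dynkin's formula.** Let $(\mathcal F_t)$ be the natural filtration, and let $a_r(u)=(\eta_r(u+\varepsilon)-\eta_r(u))^2$. If $g_r:\Lambda\to\mathbb R$ is deterministic and $C^1$ in $r$, then
$$Y_t(g_t)-Y_s(g_s)-\int_s^tY_r(\partial_rg_r+Ag_r)\,dr,\qquad t\ge s,\tag{1}$$
is a martingale. Its predictable bracket is $\int_s^t\Gamma_r(g_r)\,dr$, where
$$\Gamma_r(g)=n\sum_{u<1}a_r(u)\big(g(u+\varepsilon)-g(u)\big)^2+\kappa\sum_{j=0,1}c_j(\eta_r(j))\,g(j)^2\ \le\ \mathcal E(g).\tag{2}$$
Indeed, $\Gamma_r(g)$ is the sum over all moves of the rate times the squared jump of $Y(g)$. The inequality holds because $a_r$ and $c_j$ take values in $[0,1]$.

**The energy identity.** If $\partial_rw_r=Aw_r+h_r$, then differentiating $\|w_r\|^2$ gives
$$\tfrac12\|w_t\|^2+\int_0^t\mathcal E(w_r)\,dr=\tfrac12\|w_0\|^2+\int_0^t\langle h_r,w_r\rangle\,dr.\tag{3}$$

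**Taylor's formula.** For $f\in C^3[0,1]$, put
$$b_0(f)=f'(0)-\kappa f(0),\qquad b_1(f)=-f'(1)-\kappa f(1).$$
Then $Af=f''+O(1/n)$ at interior sites, and $Af(j)=nb_j(f)+O(1)$ for $j=0,1$. So, for every $w:\Lambda\to\mathbb R$,
$$\langle Af,w\rangle=\langle f'',w\rangle+\sum_{j=0,1}b_j(f)w(j)+O\big(\|f\|_{C^3}\|w\|_\infty/n\big).\tag{4}$$

For $f\in\mathcal S$, the number $|b_j(f)|$ equals $|f'(j)|$, $0$ or $\kappa|f(j)|$ according as $\theta<1$, $\theta=1$ or $\theta>1$. In the first case $\kappa\to\infty$, and in the last $\kappa\to0$. Thus in every case
$$|b_j(f)|\le\|f\|_{C^1},\qquad b_j(f)^2/\kappa\le o(1)\,\|f\|_{C^1}^2\qquad(f\in\mathcal S),\tag{5}$$
where $o(1)$ does not depend on $f$.

## 3. Consequences of the energy identity

**Lemma 1 (variance).** *For all $t\ge0$ and $g:\Lambda\to\mathbb R$, we have $\mathbb E\,Y_t(g)^2\le K\|g\|^2$.*

*Proof.* Take $g_r=P_{t-r}g$ in (1), so that the integral vanishes. By (2), and by (3) with $h=0$,
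$$\mathbb E\,Y_t(g)^2\le\mathbb E\,Y_0(P_tg)^2+\int_0^t\mathcal E(P_rg)\,dr=\mathbb E\,Y_0(P_tg)^2+\tfrac12\big(\|g\|^2-\|P_tg\|^2\big).\tag{6}$$
By (H2), $\mathbb E\,Y_0(P_tg)^2\le K\|P_tg\|^2$. The claim follows because $K\ge\frac12$. ∎

**Lemma 2 (semigroups).** *For $f\in\mathcal S$ and $t\ge0$,*
$$\|P_tf-T_tf\|^2+\int_0^t\mathcal E(P_rf-T_rf)\,dr\longrightarrow0 .$$

*Proof.* The function $w_r=P_rf-T_rf$ is uniformly bounded and vanishes at $r=0$. It solves $\partial_rw_r=Aw_r+h_r$ with $h_r=AT_rf-(T_rf)''$. By (4) and (5), uniformly in $r\le t$,
$$\langle h_r,w_r\rangle\le\sum_{j=0,1}\Big(\frac\kappa2w_r(j)^2+\frac{b_j(T_rf)^2}{2\kappa}\Big)+\frac Cn\le\frac12\mathcal E(w_r)+o(1).$$
Insert this in (3). ∎

**Lemma 3 (law of large numbers).** *For each $t\ge0$, the measure $\pi_t=\frac1n\sum_u\eta_t(u)\delta_u$ converges weakly, in probability, to $\rho_t(u)\,du$. In particular, $0\le\rho_t\le1$.*

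*Proof.* For $f\in\mathcal S$, Lemma 2 and (H1) give
$$\mathbb E\langle\eta_t,f\rangle=\langle\bar\rho^n,f\rangle+\langle\rho^n_0-\bar\rho^n,P_tf\rangle\longrightarrow\int\bar\rho f+\int(\rho_0-\bar\rho)\,T_tf=\int\rho_tf .$$
By Lemma 1, the variance of $\langle\eta_t,f\rangle$ is $O(1/n)$. The convergence extends to all continuous $f$, because $\mathcal S$ is dense in $L^2$ and $|\langle\eta_t,g\rangle|\le\|g\|$. ∎

**Lemma 4 (drift).** *For $f\in\mathcal S$, we have $\mathcal E(f)\le C$ and*
$$\mathbb E\Big(\int_s^tY_r(Af)\,dr\Big)^2\le C(t-s)^{5/4},\qquad0\le s\le t\le T .$$

*Proof.* By (4) and (5), $|\langle Af,w\rangle|\le C\|w\|_\infty$ for all $w$. Taking $w=f$ gives $\mathcal E(f)\le C$.

Let $\tau=t-s$ and $w_r=P_rf-f$. Then $w_0=0$ and $\partial_rw_r=Aw_r+Af$. Formula (1) with $g_r=w_{t-r}$ expresses $\int_s^tY_r(Af)\,dr$ as $Y_s(w_\tau)$ plus a martingale increment. By Lemma 1, (2) and (3), its second moment is at most
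$$K\|w_\tau\|^2+\int_0^\tau\mathcal E(w_r)\,dr\le2K\int_0^\tau\langle Af,w_r\rangle\,dr\le C\int_0^\tau\|w_r\|_\infty\,dr .$$

It remains to show that $\|w_r\|_\infty\le Cr^{1/4}$. Diagonalize $A$ and use $(1-e^{-z})^2\le\min(z,1)$ for $z\ge 0$. This gives $\|w_r\|^2\le r\,\mathcal E(f)$ and $\mathcal E(w_r)\le\mathcal E(f)$. By Cauchy–Schwarz, every $w$ satisfies
$$\max w^2\le\min w^2+\sum_{u<1}\big|w(u+\varepsilon)^2-w(u)^2\big|\le2\|w\|^2+2\|w\|\,\mathcal E(w)^{1/2}.$$
Hence $\|w_r\|_\infty^2\le C\sqrt r$ for $r\le T$. ∎

## 4. The law of large numbers determines the noise

The bracket (2) involves the microscopic quantities $a_r(u)$ and $\eta_r(j)$. We choose macroscopic observables whose drifts contain exactly these quantities. Lemma 3 gives the limit of every other term in Dynkin's formula, so it gives their limits too.

**Lemma 5.** *Let $0\le s\le t$, and let $G_r(u)$ be continuous on $[s,t]\times[0,1]$. Then, in $L^1(\mathbb P)$,*
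$$\int_s^t\frac1n\sum_{u<1}G_r(u)\,a_r(u)\,dr\longrightarrow\int_s^t\!\!\int_0^1G_r\,2\chi(\rho_r)\,du\,dr,\tag{7}$$
$$\int_s^tG_r(j)\,\eta_r(j)\,dr\longrightarrow\int_s^tG_r(j)\,\rho_r(j)\,dr\qquad(j=0,1).\tag{8}$$

*Proof.* Since $a$ and $\eta$ take values in $[0,1]$, we may approximate $G$ by step functions of $r$. In (7) we may also cut $G$ off near $u=0,1$ and smooth it in $u$. By polarization, squares span $C_c^\infty(0,1)$. So it suffices to treat $s=0$, with $G=\psi(u)^2$ and $\psi\in C_c^\infty(0,1)$ in (7), and with $G=1$ in (8).

We will use two observables $F$. Each is unchanged by boundary flips and changes by $O(n^{-2})$ in an exchange. Exchanges occur at total rate at most $n^3$, so the Dynkin martingale of $F$ has variance $O(1/n)$. Thus
$$F(\eta_t)-F(\eta_0)-\int_0^tLF(\eta_r)\,dr\longrightarrow0\quad\text{in }L^2(\mathbb P).\tag{9}$$

*Proof of (7).* Take
$$F(\eta)=\frac1{n^2}\sum_{u,v\in\Lambda}k(u,v)\,\eta(u)\eta(v),\qquad k(u,v)=\tfrac12|u-v|\,\psi(u)\psi(v).$$
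The kernel is Lipschitz and vanishes near the boundary of the square, so (9) applies. In the sense of distributions,
$$\partial_u^2k(\cdot,v)=R(\cdot,v)+\psi(v)^2\delta_v,\tag{10}$$
where
$$R(u,v)=\Big(\operatorname{sgn}(u-v)\,\psi'(u)+\tfrac12|u-v|\,\psi''(u)\Big)\psi(v).$$

An exchange across a bond with $a(u)=1$ adds $\pm(\mathbf 1_{\{u+\varepsilon\}}-\mathbf 1_{\{u\}})$ to $\eta$. Expand the quadratic form $F$, using that $k$ is symmetric and zero on the diagonal. Summing over bonds gives
$$LF=\frac2{n^2}\sum_{u,v}\big[Ak(\cdot,v)\big](u)\,\eta(u)\eta(v)-2\sum_{u<1}k(u,u+\varepsilon)\,a(u).$$
Taylor's formula gives the following estimates, uniformly in $u$ and $v$.

* If $u\ne v$, then $k(\cdot,v)$ is smooth on $[u-\varepsilon,u+\varepsilon]$, so $[Ak(\cdot,v)](u)=R(u,v)+O(1/n)$.
* On the diagonal, $[Ak(\cdot,u)](u)=n\psi(u)^2+O(1)$.
* For neighbours, $2k(u,u+\varepsilon)=\psi(u)^2/n+O(n^{-2})$.

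Because $\eta(u)^2=\eta(u)$, it follows that
$$LF(\eta_r)=2\iint R\,d\pi_r\,d\pi_r+2\int\psi^2\,d\pi_r-\frac1n\sum_{u<1}\psi(u)^2a_r(u)+O(1/n).\tag{11}$$

The macroscopic counterpart of $F$ is $\Phi(r)=\iint k(u,v)\rho_r(u)\rho_r(v)\,du\,dv$. By the heat equation and (10),
$$\Phi(t)-\Phi(0)=\int_0^t\Big(2\iint R(u,v)\rho_r(u)\rho_r(v)\,du\,dv+2\int\psi^2\rho_r^2\,du\Big)dr.\tag{12}$$

By Lemma 3, $F(\eta_r)\to\Phi(r)$ in probability for each $r$. The first two terms on the right of (11) also converge, with $d\pi_r$ replaced by $\rho_r\,du$. For the first term, note that $R$ is bounded and continuous off the diagonal, which is a null set for the limit measure. All these quantities are bounded, so they converge in $L^1(\mathbb P)$, also after integration in $r$.

Insert (11) in (9) and compare with (12). The terms containing $R$ cancel, leaving
$$\int_0^t\frac1n\sum_{u<1}\psi(u)^2a_r(u)\,dr\longrightarrow\int_0^t\!\!\int_0^1\psi^2\,(2\rho_r-2\rho_r^2)\,du\,dr .$$
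This is (7).

*Proof of (8).* Take $F(\eta)=\langle\eta,\phi\rangle$ with $\phi(u)=u(1-u)^2$. Here $\phi(0)=\phi(1)=0$, so (9) applies. Also $b_0(\phi)=1$ and $b_1(\phi)=0$. Formula (4) and integration by parts give, respectively,
$$LF(\eta_r)=\int\phi''\,d\pi_r+\eta_r(0)+O(1/n),\qquad\frac d{dr}\int\phi\,\rho_r=\int\phi''\rho_r+\rho_r(0).$$
The same comparison proves (8) for $j=0$. The case $j=1$ is symmetric. ∎

## 5. Proof of the theorem

We need one more lemma, which is the usual exponential-martingale computation.

**Lemma 6.** *Let $f\in\mathcal S$, and let $0\le s\le t$ be times that may depend on $n$. Put*
$$N=Y_t(f)-Y_s(P_{t-s}f),\qquad V=\int_s^t\Gamma_r(P_{t-r}f)\,dr .$$
*If $V$ converges in probability to a constant $v$, then $\mathbb E[e^{iN}\mid\mathcal F_s]\to e^{-v/2}$ in $L^1(\mathbb P)$.*

*Proof.* By (1), the process $N_r=Y_r(P_{t-r}f)-Y_s(P_{t-s}f)$ is a martingale on $[s,t]$. By (2) and (3), its bracket $V_r$ is at most $\frac12\|f\|_\infty^2$. Each of its possible jumps $J$ satisfies $|J|\le2\|f\|_\infty/\sqrt n$.

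By Dynkin's formula, the bounded process $Z_r=\exp(iN_r+V_r/2)$ has drift
$$Z_r\sum_{\text{moves}}\text{rate}\cdot\big(e^{iJ}-1-iJ+\tfrac12J^2\big).$$
The expression in parentheses has modulus at most $|J|^3/6$. So the drift has modulus at most $Cn^{-1/2}\,\Gamma_r(P_{t-r}f)$. Integrating over $[s,t]$ gives
$$\big|\mathbb E[e^{iN+V/2}\mid\mathcal F_s]-1\big|\le Cn^{-1/2},$$
with $C$ depending only on $\|f\|_\infty$. Finally, $e^{V/2}\to e^{v/2}$ in $L^1(\mathbb P)$ by bounded convergence. ∎

**Proof of (a).** For $f\in\mathcal S$, formula (1) gives
$$Y_t(f)=Y_0(f)+\int_0^tY_r(Af)\,dr+M_t .$$
The first term is bounded in $L^2$ by (H2). The second is tight in $C[0,T]$ by Lemma 4 and the Kolmogorov–Chentsov criterion. The bracket of the martingale $M$ grows at rate at most $\mathcal E(f)\le C$, so $M$ is tight by Aldous's criterion. Hence $Y(f)$, and with it $\mathcal Y^n(f)$, is tight in $D[0,T]$. Mitoma's theorem gives (a).

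**Proof of (b).** Work along a subsequence converging in law to $\mathcal Y$. The jumps of $\mathcal Y^n(f)$ are $O(n^{-1/2})$, so each $\mathcal Y(f)$ is continuous. Since $\mathcal S$ is separable, $\mathcal Y$ has continuous paths. Consequently the finite-dimensional distributions converge along the subsequence. The second-moment bound follows from Lemma 1 and Fatou's lemma.

Fix $s\le t$ and $f\in\mathcal S$, and put $\phi_r=T_{t-r}f$. We check the hypothesis of Lemma 6. Since $\Gamma_r$ is a nonnegative quadratic form bounded by $\mathcal E$, the triangle inequality and Lemma 2 give
$$\Big|V^{1/2}-\Big(\int_s^t\Gamma_r(\phi_r)\,dr\Big)^{1/2}\Big|^2\le\int_0^{t-s}\mathcal E(P_rf-T_rf)\,dr\longrightarrow0 .\tag{13}$$
Moreover,
$$\Gamma_r(\phi_r)=\frac1n\sum_{u<1}a_r(u)\,\phi_r'(u)^2+\kappa\sum_{j=0,1}c_j(\eta_r(j))\,\phi_r(j)^2+O(1/n).$$
If $\theta<1$, the boundary sum is zero. If $\theta>1$, then $\kappa\to0$. If $\theta=1$, then $\kappa=1$, and (8) applies because $c_j$ is affine. In all cases Lemma 5 gives $V\to v_{s,t}(f)$ in probability.

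By Lemmas 1 and 2, $Y_s(P_{t-s}f)-Y_s(T_{t-s}f)\to0$ in $L^2$. Let $\xi$ be a bounded continuous function of finitely many variables $\mathcal Y_r(g)$ with $r\le s$. Multiply the conclusion of Lemma 6 by the same function of $\mathcal Y^n$, take expectations and pass to the limit. We obtain
$$\mathbb E\Big[\xi\,e^{i(\mathcal Y_t(f)-\mathcal Y_s(T_{t-s}f))}\Big]=e^{-v_{s,t}(f)/2}\;\mathbb E\,\xi .\tag{14}$$
Applied to all real multiples of $f$, this gives both the Gaussian law and the independence.

**Proof of (c).** Let $t_1<\dots<t_l$. Apply (14) successively on $[t_{l-1},t_l],\dots,[0,t_1]$. This gives
$$\mathbb E\exp\Big(i\sum_p\mathcal Y_{t_p}(f_p)\Big)=e^{-q/2}\;\mathbb E\exp\Big(i\,\mathcal Y_0\Big(\sum_pT_{t_p}f_p\Big)\Big),$$
where $q$ is a quadratic form in $(f_1,\dots,f_l)$ that does not depend on the limit point. So the law of $\mathcal Y_0$ determines the limit point, and the whole sequence converges. The same formula shows that $\mathcal Y$ is centred Gaussian when $\mathcal Y_0$ is.

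Finally, (b) gives $\mathbb E[\mathcal Y_t(f)\mathcal Y_s(g)]=\mathbb E[\mathcal Y_s(T_{t-s}f)\mathcal Y_s(g)]$. The covariance formula follows by polarizing the identity $\mathbb E\,\mathcal Y_s(g)^2=\sigma(T_sg,T_sg)+v_{0,s}(g)$. ∎

This completes the proof of the theorem.

## 6. Complement: stationary fluctuations

The same lemmas give the stationary fluctuations, without the matrix ansatz.

**Corollary.** *Let $\mu_n$ be stationary. Then $\mathcal Y_0^n$ converges in law to the centred Gaussian field with covariance*
$$\int_0^1\chi(\bar\rho)fg\,du-m^2\int_0^1g\,(-\Delta)^{-1}f\,du .$$
*The second term is absent when $\theta>1$.*

For $\theta<1$ this is Theorem 2.6 of [GJMN]. For $\theta\ge1$, the formulas displayed in the arXiv version of that paper contain extra terms. The formula above is the one that agrees with the exact stationary two-point function in its Section 2.2. See also [LMO, FGN, DPS, DC].

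*Proof.* The matrix $A$ is negative definite, so $P_t\to0$ as $t\to\infty$ for fixed $n$. Hence $\rho^n_0=\bar\rho^n$, and (H1) holds with $\rho_0=\bar\rho$. Letting $t\to\infty$ in (6), which did not use (H2), gives (H2) with $K=\frac12$.

Let $\Psi(f)=\mathbb E\,e^{i\mathcal Y_0(f)}$ for a limit point $\mathcal Y_0$. By part (b) and stationarity, $\Psi$ is continuous for the $L^2$ norm and
$$\Psi(f)=\Psi(T_tf)\,e^{-v_{0,t}(f)/2}\qquad\text{for all }t\ge0.\tag{15}$$

Write $H=\chi(\bar\rho)$, so that $H''=-2m^2$. For $\phi\in\mathcal S$, integration by parts gives
$$-2\int H\phi\phi''-2m^2\int\phi^2=\int2H(\phi')^2+\big[H'\phi^2-2H\phi\phi'\big]_0^1=Q_r(\phi,\phi).$$
Indeed, the boundary term vanishes if $\theta\ne1$. If $\theta=1$, it equals $\sum_jc_j(\bar\rho(j))\phi(j)^2$, because $m=\bar\rho(0)-\alpha=\beta-\bar\rho(1)$. Taking $\phi=T_rf$ and integrating in $r$ gives
$$v_{0,t}(f)=\int H\big(f^2-(T_tf)^2\big)\,du-2m^2\int_0^t\!\!\int(T_rf)^2\,du\,dr .$$
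If $\theta\le1$, then $T_tf\to0$ exponentially fast. Letting $t\to\infty$ in (15) finishes the proof in this case.

If $\theta>1$, then $m=0$, $H$ is constant and $T_tf\to\int f$. By (15), it remains to show that $\mathcal Y_0(\mathbf 1)$ is centred Gaussian with variance $H$.

Put $\lambda=2\kappa n/(n-1)$ and $w_r=P_r\mathbf 1-e^{-\lambda r}\mathbf 1$. Then (3) applies with $h_r=e^{-\lambda r}(A+\lambda)\mathbf 1$. Let $\bar w_r$ be the average of $w_r$ over $\Lambda$. Since $\max w-\min w\le\mathcal E(w)^{1/2}$,
$$\langle h_r,w_r\rangle=\kappa e^{-\lambda r}\big(2\bar w_r-w_r(0)-w_r(1)\big)\le\tfrac12\mathcal E(w_r)+2\kappa^2e^{-2\lambda r}.$$
Therefore $\|w_t\|^2+\int_0^t\mathcal E(w_r)\,dr\le\kappa$ for all $t$, and $\kappa\to0$.

Choose integers $t=t_n$ with $\kappa t_n\to\infty$. Then $Y_0(P_t\mathbf 1)\to0$ in $L^2$. As in (13),
$$V=\int_0^t\Gamma_r(P_{t-r}\mathbf 1)\,dr=\int_0^t\kappa e^{-2\lambda(t-r)}\sum_{j=0,1}c_j(\eta_r(j))\,dr+o(1).$$
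The weight $\kappa e^{-2\lambda(t-r)}$ has total mass tending to $\frac14$. On each unit interval it is constant up to a factor $1+O(\kappa)$. By (8) and stationarity,
$$\mathbb E\Big|\int_l^{l+1}(\eta_r(j)-\bar\rho)\,dr\Big|\longrightarrow0\qquad\text{uniformly in }l.$$
Hence $V\to\frac14\big(c_0(\bar\rho)+c_1(\bar\rho)\big)=H$ in probability. Lemma 6, applied to the multiples of $\mathbf 1$, shows that $Y_{t_n}(\mathbf 1)$ converges in law to a centred Gaussian of variance $H$. By stationarity, so does $Y_0(\mathbf 1)$. ∎
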